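\documentclass[12pt]{amsart}
\usepackage{enumitem,amssymb,geometry}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
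\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic $p$, a constant $p$-group acting on a projective variety of arithmetic genus prime to $p$ has a fixed point. Haution asked which group schemes of $p$-power order share this property. We give the answer for groups with commutative identity component, singular varieties being allowed: they are the groups $\mu_{p^n}$ and the groups with identity component $\alpha_{p^n}$. For an arbitrary group, the property forces the Lie algebra to have dimension at most one. We also construct, for every $p$, a smooth projective variety of arithmetic genus prime to $p$ carrying a nowhere vanishing vector field.
\end{abstract}

\title[Fixed points and the arithmetic genus]{Fixed points of finite group schemes and the arithmetic genus}
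\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 14L15, 14G17}
\keywords{infinitesimal group schemes, fixed points, arithmetic genus, vector fields}
\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. The following fixed point theorem is due to Haution \cite[Theorem 1.2.1(ii)]{Hau-num}.

\begin{theorem*}
If an ordinary finite $p$-group acts without fixed point on a projective $k$-variety $X$, then $\chi(X,\Fc)$ is divisible by $p$ for every equivariant coherent module $\Fc$.
\end{theorem*}

Here $X$ may be singular. In particular a fixed point exists as soon as the arithmetic genus $\chi(X,\Oc_X)$ is prime to $p$. The case where $X$ is connected and $\Oc_X$ has no higher cohomology was known earlier \cite[\S7.4]{Serre}. For Chern numbers, the analogous theorem extends to all trigonalisable group schemes of $p$-power order \cite{Hau-num}. For the arithmetic genus it does not: Haution gave examples of such groups acting on $\Pp^1$ without fixed point in characteristic two. In a remark following these examples, he raised the problem of determining the algebraic $p$-groups in characteristic $p$ whose fixed points are detected by the arithmetic genus.

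We solve this problem for groups with commutative identity component, acting on possibly singular varieties.

\begin{theorem*}
Let $G$ be a finite group scheme of $p$-power order over $k$, whose identity component $G^0$ is commutative. The following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Every action of $G$ on an integral projective variety $X$ with $\chi(X,\Oc_X)$ prime to $p$ has a fixed point.
\item If $G$ acts without fixed point on a projective variety $X$, then $\chi(X,\Fc)$ is divisible by $p$ for every $G$-equivariant coherent module $\Fc$.
\item For some $n\geq 0$, we have $G\simeq \mu_{p^n}$ or $G^0\simeq \alpha_{p^n}$.
\end{enumerate}
\end{theorem*}

No assumption is made on the group $G(k)$, nor on its action on $G^0$. Part of the statement survives for all groups, and part of it for smooth varieties:

\begin{theorem*}
Let $G$ be a finite group scheme of $p$-power order over $k$ with $\dim\Lie G\geq 2$. Then $G$ acts without fixed point on some integral projective variety $X$ with $\chi(X,\Oc_X)$ prime to $p$. If $G^0$ is commutative, then $X$ may be chosen smooth.
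\end{theorem*}

Two cases of the problem remain open. One concerns certain noncommutative groups with one-dimensional Lie algebra. The other arises if only smooth varieties are admitted, since we do not know how to make our counterexamples smooth when $G^0$ is unipotent with one-dimensional Lie algebra. They are described in \rref{rem:open}.

When $G^0=\alpha_{p^n}$, we localise $\chi(X,\Fc)$ modulo $p$ to the fixed locus of $G^0$, by taking the homology of $\Fc$ with respect to a generic nilpotent element of the group algebra. Such elements are familiar from the theory of rank and support varieties \cite{Carlson,SFB}. The point is that the construction can be made equivariant for $G(k)$, so that the theorem for constant groups applies to its output. Equivariance of a localisation is used in the same way in \cite[\S5]{Hau-one}, for cycles and diagonalisable groups.

The counterexamples come from invariant forms of degree smaller than the order of $G$ on the regular representation, which vanish at no fixed point. For constant $p$-groups there are no such forms \cite{EK}. When $\dim \Lie G\geq 2$ they are supplied by the Frobenius morphism. When $\dim\Lie G=1$ we obtain one by lifting a quotient of $G^0$ modulo $p^2$, and dividing a coefficient of the characteristic polynomial by $p$. The smooth examples are fibrations in nonreduced hypersurfaces, in the manner of the wild conic bundles of \cite{MS}. Their bases are built from abelian varieties and the families of Moret-Bailly \cite{MB,RS}.

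The paper is organised as follows. In \S\ref{sect:results} we explain what the results say about vector fields, and give some explicit examples. Conventions are fixed in \S\ref{sect:notation}. The divisibility statements are proved in \S\ref{sect:loc}, the invariant hypersurfaces are constructed in \S\ref{sect:hyp}, and the smooth examples in \S\ref{sect:smooth}. The two theorems are deduced in \S\ref{sect:main}.

\section{Results for vector fields}
\label{sect:results}

An action of a finite-dimensional restricted Lie algebra $\mathfrak g$ on a $k$-variety $X$ is a morphism of restricted Lie algebras from $\mathfrak g$ to the $k$-derivations of $\Oc_X$. A closed point is a \emph{zero} of a derivation if its ideal contains the image of the derivation.

\begin{theorem}
\label{th:Lie}
Let $\mathfrak g$ be a finite-dimensional restricted Lie algebra over $k$.
\begin{enumerate}[label=(\roman*)]
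\item If $\dim\mathfrak g\leq 1$, then every action of $\mathfrak g$ on a projective variety $X$ with $\chi(X,\Oc_X)$ prime to $p$ has a common zero.
\item If $\dim\mathfrak g\geq 2$, then $\mathfrak g$ acts without common zero on an integral projective variety $X$ with $\chi(X,\Oc_X)$ prime to $p$. If $\mathfrak g$ is abelian, then $X$ may be chosen smooth.
\end{enumerate}
\end{theorem}
\begin{proof}
Actions of $\mathfrak g$ correspond to actions of the group scheme $G$ of height at most one with Lie algebra $\mathfrak g$, and common zeros to fixed points \cite[II, \S7]{DG}. The group $G$ is commutative when $\mathfrak g$ is abelian, and is $\mu_p$ or $\alpha_p$ when $\dim \mathfrak g=1$. The statements therefore follow from \rref{th:large} and \rref{th:main}.
\end{proof}

\begin{corollary}
\label{cor:field}
There is a smooth connected projective $k$-variety $X$ with $\chi(X,\Oc_X)$ prime to $p$ which carries a nowhere vanishing vector field.
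\end{corollary}
\begin{proof}
Apply \rref{th:Lie} to the abelian restricted Lie algebra with basis $D,D^{[p]}$ such that $D^{[p^2]}=0$. Any zero of $D$ is also a zero of $D^{[p]}$.
\end{proof}

Over the complex numbers, a nowhere vanishing holomorphic vector field forces all Chern numbers to vanish \cite{Bott}, hence also the arithmetic genus. The corollary shows that in characteristic $p$ the latter conclusion fails even modulo $p$.

The next examples show the three ways in which a group with commutative identity component can fail to satisfy the conditions of the main theorem.

\begin{example}[the Lie algebra is too large]
Choose distinct elements $c_0,\dots,c_p$ of $k$. The vector field $\sum c_ix_i\,\partial/\partial x_i$ on $\Pp^p$ vanishes only at the coordinate points. It preserves the hypersurface $X$ defined by $(x_0+\dots+x_p)^p=0$, which contains none of these points and satisfies $\chi(X,\Oc_X)=1$.
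\end{example}

\begin{example}[$\mu_p$ cannot be combined with a constant group]
\label{ex:mu}
Let $\mu_p$ act on $\Pp^{p-1}$ with weights $0,1,\dots,p-1$, and let $\Zz/p$ permute the coordinates cyclically. The two actions commute. The fixed points of $\mu_p$ are the coordinate points, and none of them is fixed by $\Zz/p$. So $\mu_p\times\Zz/p$ has no fixed point on $\Pp^{p-1}$.
\end{example}

\begin{example}[the Verschiebung must vanish]
Let $p=2$, and endow $G=\Spec k[t]/(t^8)$ with the group law $(s,t)\mapsto s+t+s^4t^4$. The functions $f_0+f_1s+f_2s^2+f_4s^4+f_6s^6$ on $G$ form a subrepresentation $V$ of the regular representation. Translation by $t$ fixes $f_1$ and $f_6$, and acts on the other coefficients by
\[
f_0\mapsto f_0+f_1t+f_2t^2+f_4t^4+f_6t^6,\quad f_2\mapsto f_2+f_6t^4,\quad f_4\mapsto f_4+f_6t^2+f_1t^4.
\]
The form
\[
f_0^4+f_0^2f_1f_6+f_1f_2^3+f_1^3f_4
\]
is invariant. It does not vanish on the line of constant functions, which is the only fixed point of $\Pp(V)$. So $G$ acts without fixed point on a quartic threefold, of arithmetic genus $1$. By \rref{th:main}, the group $\alpha_8$ admits no such action.
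\end{example}

\section{Notation and basic facts}
\label{sect:notation}

\subsection*{Varieties}
The field $k$ is algebraically closed of characteristic $p>0$. By a variety we mean a quasi-projective $k$-scheme, not necessarily reduced. We write $\Pp(V)$ for the variety of lines in a vector space $V$. If $X\subset\Pp^n$ is a hypersurface of degree $d$, then
\begin{equation}
\label{eq:hyp}
\chi(X,\Oc_X)=1-(-1)^n\binom{d-1}{n}.
\end{equation}

\subsection*{Finite groups}
A $p$-group is a finite $k$-group scheme $G$ whose order $\dim_k\Oc(G)$ is a power of $p$. It is the semidirect product of its identity component $G^0$ and the constant group $G(k)$. It is infinitesimal if $G=G^0$. In that case, by \cite[\S14.4]{Wat},
\begin{equation}
\label{eq:structure}
\Oc(G)\simeq k[t_1,\dots,t_r]/(t_1^{p^{h_1}},\dots,t_r^{p^{h_r}})
\end{equation}
with $r=\dim\Lie G$ and all $h_i\geq 1$. The largest $h_i$ is the height $h$ of $G$. Thus $p^h$ is smaller than the order of $G$ when $r\geq 2$.

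When $G$ acts on a variety $X$, the fixed locus is denoted by $X^G$. The quotient morphism $X\to X/G$ is finite and surjective, and is bijective if $G$ is infinitesimal. If $X$ is projective, so is $X/G$. Fixed loci and quotients commute with extensions of the base field.

\subsection*{Evasive varieties}
\begin{definition}
A variety $X$ with a $G$-action is \emph{evasive} if it is projective, $X^G=\varnothing$, and $\chi(X,\Oc_X)$ is prime to $p$.
\end{definition}

An evasive variety for a quotient of $G$ is evasive for $G$.

\begin{lemma}
\label{lemm:induce}
Let $G$ be a $p$-group. If $G^0$ admits an integral evasive variety, then so does $G$. The same holds for smooth integral evasive varieties.
\end{lemma}
\begin{proof}
Let $X$ be evasive for $G^0$. Let $Y$ be the scheme of morphisms $\phi\colon G\to X$ such that $\phi(hg)=h\phi(g)$ for $h\in G^0$, with the action of $G$ by right translations. As a variety, $Y$ is the product of $|G(k)|$ copies of $X$. So it is integral, resp.\ smooth, if $X$ is, and $\chi(Y,\Oc_Y)$ is a power of $\chi(X,\Oc_X)$. Evaluation at the unit is a $G^0$-equivariant morphism $Y\to X$, hence $Y^G=\varnothing$.
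\end{proof}

\section{Localisation of Euler characteristics}
\label{sect:loc}

\subsection*{The group algebra of $\alpha_{p^n}$}
Let $N=\alpha_{p^n}=\Spec k[t]/(t^{p^n})$ with $n\geq 1$. The dual algebra $A=\Oc(N)^\vee$ is isomorphic to $k[u_0,\dots,u_{n-1}]/(u_0^p,\dots,u_{n-1}^p)$, see \cite[I, 7.8]{Jantzen}. Its maximal ideal $I$ consists of the linear forms vanishing on $1$, and $w^p=0$ for every $w\in I$. We define a nonzero linear form $\lambda\colon I\to k$ by $\lambda(w)=w(t^{p^{n-1}})$.

Let $N$ act on a variety $X$, with quotient $\pi\colon X\to X/N$. If $\Fc$ is an $N$-equivariant coherent $\Oc_X$-module, then $A$ acts on $\pi_*\Fc$ by $\Oc_{X/N}$-linear endomorphisms.

\begin{lemma}
\label{lemm:support}
Let $w\in I$ be such that $\lambda(w)\neq 0$. Then the subquotient $\ker w/\im w^{p-1}$ of $\pi_*\Fc$ is supported on $\pi(X^N)$.
\end{lemma}
\begin{proof}
Let $x$ be a closed point outside $X^N$. Its stabiliser $N_x$ is a proper subgroup of $N$, hence lies in the kernel of the group morphism $t^{p^{n-1}}\colon N\to\mathbb G_a$. The orbit $O\simeq N/N_x$ is an invariant closed subscheme of $X$ supported at $x$. The function $t^{p^{n-1}}$ descends to a function $y$ on $O$, which the coaction maps to $y\otimes 1+1\otimes t^{p^{n-1}}$.

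Let $E$ be the space of sections of an equivariant coherent $\Oc_O$-module. The formula for the coaction gives $wy-yw=w'$ on $E$, where $w'\in A$ is defined by $w'(f)=w(t^{p^{n-1}}f)$. Since $w'(1)=\lambda(w)\neq 0$, the element $w'$ is invertible. It commutes with $w$, so the endomorphism $z=y\circ w'^{-1}$ satisfies $wz-zw=1$. If $e\in E$ is killed by $w$, it follows that
\[
w^{p-1}z^{p-1}e=(p-1)!\,e=-e.
\]
Thus $\ker w=\im w^{p-1}$ on $E$, which means that $E$ is free over $k[w]/(w^p)$.

Let $\Jc$ be the ideal of $O$ in $X$. Applying this to the modules $\Jc^i\Fc/\Jc^{i+1}\Fc$, we see that each $\Fc/\Jc^r\Fc$ is free over $k[w]/(w^p)$. So the complex
\[
\Fc/\Jc^r\Fc\xrightarrow{w^{p-1}}\Fc/\Jc^r\Fc\xrightarrow{w}\Fc/\Jc^r\Fc
\]
is exact. Its terms are finite-dimensional, hence its inverse limit over $r$ is exact too. As $\pi$ is finite and bijective, this limit is the completion at $\pi(x)$ of the corresponding complex for $\pi_*\Fc$. We conclude by faithful flatness of the completion.
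\end{proof}

\subsection*{Equivariance}
When $N$ is the identity component of a group $G$, an element $w$ as above need not be invariant under $G(k)$. We therefore use all the elements of $I$ at once.

\begin{proposition}
\label{prop:alpha}
Let $G$ be a $p$-group with $G^0\simeq\alpha_{p^n}$ for some $n\geq 0$, acting on a projective variety $X$ with $X^G=\varnothing$. Then $\chi(X,\Fc)$ is divisible by $p$ for every $G$-equivariant coherent module $\Fc$.
\end{proposition}
\begin{proof}
The case $n=0$ is the theorem of Haution quoted in the introduction. Assume that $n\geq 1$, and write $N=G^0$ and $\Gamma=G(k)$. The group $\Gamma$ acts on $Y=X/N$ and preserves the reduced closed subscheme $Z=\pi(X^N)$. It fixes no closed point of $Z$, because $\pi$ is bijective and a point of $X$ fixed by both $N$ and $\Gamma$ is fixed by $G$.

Let $\Gamma$ act on $I$ by conjugation. Then the action map $I\otimes\pi_*\Fc\to\pi_*\Fc$ is $\Gamma$-equivariant. Let $\Mc$ be the pullback of $\pi_*\Fc$ to $\Pp(I)\times Y$. The inclusion $\Oc(-1)\subset I\otimes\Oc$ on $\Pp(I)$ yields a $\Gamma$-equivariant morphism $w\colon\Mc(-1)\to\Mc$, whose $p$-th iterate vanishes. For $j=0,\dots,p-1$ consider the $\Gamma$-equivariant coherent module
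\[
\Cc_j=\ker\big(w\colon \Mc\to\Mc(1)\big)\cap\im\big(w^j\colon\Mc(-j)\to\Mc\big).
\]
These modules form a decreasing sequence, from $\Cc_0=\ker w$ to $\Cc_{p-1}=\im w^{p-1}$.

For a coherent module on $\Pp(I)\times Y$, denote by $\chi_\eta$ the Euler characteristic of its restriction to the fibre over the generic point $\eta$ of $\Pp(I)$. On that fibre $\Oc(1)$ is trivial, and $w^j$ induces an isomorphism from $\ker w^{j+1}/\ker w^j$ to $\Cc_j$. Therefore
\begin{equation}
\label{eq:sum}
\chi(X,\Fc)=\chi_\eta(\Mc)=\sum_{j=0}^{p-1}\chi_\eta(\Cc_j)\equiv\sum_{j=0}^{p-1}\chi_\eta(\Cc_j/\Cc_{p-1})\mod p.
\end{equation}
We apply \rref{lemm:support} over an algebraic closure of $k(\eta)$, which is possible since $\lambda$ does not vanish at $\eta$. It shows that the generic fibre of $\Cc_j/\Cc_{p-1}$ is supported over $Z$. Let $Z'$ be a sufficiently large infinitesimal neighbourhood of $Z$ in $Y$, and $\Qc$ the restriction of $\Cc_j/\Cc_{p-1}$ to $\Pp(I)\times Z'$. Then $\Qc$ is $\Gamma$-equivariant, and $\chi_\eta(\Qc)=\chi_\eta(\Cc_j/\Cc_{p-1})$.

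The constant group $\Gamma$ has no fixed point on $\Pp(I)\times Z'$. By the case $n=0$, the integer $\chi(\Qc(m))$ is divisible by $p$ for every $m\in\Zz$. Let $g$ be the projection to $\Pp(I)$, and $d=\dim\Pp(I)$. We have
\[
\chi(\Qc(m))=\sum_i(-1)^i\chi\big(\Pp(I),(R^ig_*\Qc)(m)\big).
\]
The $d$-th finite difference of this polynomial in $m$ is the alternating sum of the ranks of the modules $R^ig_*\Qc$, that is, $\chi_\eta(\Qc)$. Hence $\chi_\eta(\Qc)$ is divisible by $p$, and the statement follows from \eqref{eq:sum}.
\end{proof}

\subsection*{The groups $\mu_{p^n}$}
The next statement is an instance of the Lefschetz formula (compare \cite[Theorem 1.2.1(i)]{Hau-num}). We include the standard argument.

\begin{proposition}
\label{prop:mu}
Let $G=\mu_{p^n}$ act on a projective variety $X$ with $X^G=\varnothing$. Then $\chi(X,\Fc)$ is divisible by $p$ for every $G$-equivariant coherent module $\Fc$.
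\end{proposition}
\begin{proof}
We may assume that $n\geq 1$. Let $\zeta\in\mathbb C$ be a primitive $p^n$-th root of unity. The spaces $H^i(X,\Fc)$ are graded by $\Zz/p^n$, and we set
\[
L(\Fc)=\sum_{i,a}(-1)^i\zeta^a\dim_kH^i(X,\Fc)_a\in\Zz[\zeta].
\]
This number is congruent to $\chi(X,\Fc)$ modulo $1-\zeta$, so it suffices to prove that it vanishes. We use noetherian induction on the support of $\Fc$.

Let $\Lc$ be an equivariant very ample invertible module, for instance the pullback of a sufficiently ample one on $X/G$. Let $x$ be a point of the support of $\Fc$. Since $x$ is not fixed, there are homogeneous sections of $\Lc$ of two distinct weights $a,b$ which do not vanish at $x$. Multiplication by either section is a morphism $\Fc\otimes\Lc^{-1}\to\Fc$ whose kernel and cokernel have smaller support than $\Fc$. By induction
\[
\zeta^aL(\Fc\otimes\Lc^{-1})=L(\Fc)=\zeta^bL(\Fc\otimes\Lc^{-1}),
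\]
and thus $L(\Fc)=0$.
\end{proof}

\section{Invariant hypersurfaces}
\label{sect:hyp}

In this section $G$ is an infinitesimal group of order $m\geq p^2$, with unit $e$. We let it act on $V=\Oc(G)$ by right translations.

\subsection*{A criterion}
If $f\in V$ spans a $G$-stable line, on which $G$ acts through a character $\psi$, then $f=f(e)\psi$. So the fixed closed points of $\Pp(V)$ are the lines spanned by the characters of $G$, and they are finite in number. We fix a nonzero invariant linear form $\sigma$ on $V$, which exists by \cite[I, 8.7]{Jantzen}.

\begin{proposition}
\label{prop:criterion}
Let $0<q<m$, and let $\Phi\in\Sym^q(V^\vee)$ be an invariant form which is not divisible by $\sigma$ and vanishes at no character of $G$. Then $\Pp(V)$ contains an integral invariant hypersurface which is evasive.
\end{proposition}
\begin{proof}
The $m$-th power of any element of the augmentation ideal of $\Oc(G)$ is zero. It follows that the $m$-th power of any form on $V$ is invariant.

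Let $K$ be the function field of $\Pp(V)$. We have $[K:K^G]\leq m$ by \cite[\S2]{Skr}, whereas $[K:K^p]=p^{m-1}>m$. So there is an invariant function $\phi\in K$ with $d\phi\neq 0$. Write $\phi=a/b$, where $a,b$ are forms of degree $r\geq 1$. Then $\phi b^m$ is an invariant form of degree $rm$. Let $\Lambda$ be the space of invariant forms of degree $q+rm$ spanned by
\[
\Phi\phi b^m,\qquad \Phi c^m,\qquad \sigma^qc^m,
\]
where $c$ runs over the forms of degree $r$. We show that a general element of $\Lambda$ defines a hypersurface $X$ with the required properties.

For a suitable $c$ the form $\Phi c^m$ vanishes at no character. Hence $X^G=\varnothing$. As $m$ is a power of $p$, Lucas' theorem gives
\[
\binom{q-1+rm}{m-1}\equiv\binom{q-1}{m-1}=0\mod p,
\]
so that $\chi(X,\Oc_X)\equiv 1$ modulo $p$ by \eqref{eq:hyp}.

The base locus $B$ of $\Lambda$ is the set defined by $\Phi=\sigma=0$, and has codimension two. The morphism defined by $\Lambda$ is injective on the closed points where $\Phi\neq 0$, because the forms $c^m$ separate points. Its image thus has dimension $m-1\geq 2$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou} the scheme $X-B$ is irreducible, and hence so is $X$.

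It remains to prove that $X$ is reduced. Since it is an irreducible hypersurface, it suffices to find a smooth point. The pairs $(x,\Psi)\in(\Pp(V)-B)\times\Lambda$ with $\Psi(x)=0$ form a vector bundle over $\Pp(V)-B$, which dominates $\Lambda$. The condition that $x$ be a smooth point of the hypersurface $\Psi=0$ is open, so we only need one pair satisfying it. Choose $x$ such that $\Phi(x)b(x)\neq 0$ and $d\phi$ does not vanish at $x$, and take $\Psi=\Phi b^m(\phi-\phi(x))$.
\end{proof}

\subsection*{Forms given by the Frobenius morphism}

\begin{proposition}
\label{prop:Frobenius}
If $\dim\Lie G\geq 2$, then $G$ admits an integral evasive variety.
\end{proposition}
\begin{proof}
Let $h$ be the height of $G$ and $q=p^h$. Then $q<m$ by \eqref{eq:structure}. The $q$-th power of a function on $G$ is constant, also after any extension of the ring of scalars. So the form $\Phi(f)=f(e)^q$ is invariant, and it takes the value $1$ at every character. It is not divisible by $\sigma$, because the linear form $f\mapsto f(e)$ is not invariant. We conclude by \rref{prop:criterion}.
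\end{proof}

\subsection*{Forms given by a lifting modulo $p^2$}
We denote by $W_2$ the ring of Witt vectors of length two over $k$.

\begin{proposition}
\label{prop:lift}
If $G$ is unipotent and lifts to a finite flat group scheme over $W_2$, then $G$ admits an integral evasive variety.
\end{proposition}
\begin{proof}
Let $\widetilde G$ be a lifting, and $\widetilde V=\Oc(\widetilde G)$. This is a $W_2$-algebra which is free of rank $m$. The characteristic polynomial of the multiplication by its generic element $f$ may be written as
\[
\sum_{i=0}^m(-1)^is_i(f)T^{m-i},\qquad s_i\in\Sym^i(\widetilde V^\vee).
\]
The forms $s_i$ are $\widetilde G$-invariant, since translations are algebra automorphisms. Modulo $p$, multiplication by $f$ preserves the powers of the augmentation ideal of $\Oc(G)$, and acts by $f(e)$ on their successive quotients. So the polynomial reduces to
\[
(T-f(e))^m=T^m-f(e)^m.
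\]

Let $q=m/p$. We deduce that $s_q=p\widetilde\Phi$ for some $\widetilde\Phi\in\Sym^q(\widetilde V^\vee)$. Let $\Phi\in\Sym^q(V^\vee)$ be the reduction of $\widetilde\Phi$. Denoting the coaction by $\delta$, the element $\delta(\widetilde\Phi)-\widetilde\Phi\otimes 1$ is killed by $p$. It lies in a free $W_2$-module, hence is divisible by $p$. Thus $\Phi$ is $G$-invariant. Moreover $s_q(1)=\binom mq$ is not divisible by $p^2$, so that $\Phi(1)\neq 0$.

As $G$ is unipotent, its only character is $1$. The nonzero subrepresentation $\ker\sigma$ of $V$ contains a nonzero invariant vector, so $\sigma(1)=0$. Hence $\sigma$ does not divide $\Phi$, and \rref{prop:criterion} applies.
\end{proof}

The commutative infinitesimal unipotent groups with one-dimensional Lie algebra have been classified by Gouthier \cite{Gou}. We only need the following fact about them.

\begin{lemma}
\label{lemm:BT}
Let $H$ be a commutative infinitesimal unipotent group of order $p^n$ with $\dim\Lie H=1$. If $H\not\simeq\alpha_{p^n}$, then $H$ has a quotient of order at least $p^2$ which lifts to a finite flat group scheme over $W_2$.
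\end{lemma}
\begin{proof}
Let $M$ be the contravariant Dieudonn\'e module of $H$ \cite[III]{Dem}. It has length $n$, its operators $\mathrm F$ and $\mathrm V$ are nilpotent, and $M/\mathrm FM$ has length one. So $\mathrm F^nM=0$, each module $\mathrm F^iM/\mathrm F^{i+1}M$ with $i<n$ has length one, and $\mathrm F$ maps each of these $n$ modules but the last bijectively to the next. If $\mathrm V=0$, then $M\simeq k[\mathrm F]/(\mathrm F^n)$ and $H\simeq\alpha_{p^n}$. Hence $\mathrm V\neq 0$.

Let $i$ be the largest integer such that $\mathrm VM\subset \mathrm F^iM$. We have $i\leq n-1$, and $i\geq 1$ since $\mathrm V$ is nilpotent on $M/\mathrm FM$. The submodule $M'=\mathrm F^{n-1-i}M$ has length $i+1\geq 2$, and
\[
\mathrm VM'=\mathrm F^{n-1-i}\mathrm VM=\mathrm F^{n-1}M.
\]
It follows that $pM'=\mathrm F\mathrm VM'=0$. Counting lengths, we find that $\ker \mathrm F=\im \mathrm V$ and $\ker \mathrm V=\im \mathrm F$ on $M'$. So the quotient of $H$ corresponding to $M'$ is a truncated Barsotti--Tate group of level one. Such groups lift to $W_2$ by Grothendieck's theorem \cite[Th\'eor\`eme 4.4]{Ill}.
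\end{proof}

\section{Smooth examples}
\label{sect:smooth}

\subsection*{Fibrations over abelian varieties}

\begin{proposition}
\label{prop:fibration}
Let $G$ be a commutative infinitesimal group with $\dim\Lie G\geq 2$. There exist a principally polarised abelian variety $S$, a smooth projective variety $X$ with a $G$-action, and a $G$-invariant morphism $g\colon X\to S$, such that $X^G=\varnothing$ and $Rg_*\Oc_X=\Oc_S$.
\end{proposition}
\begin{proof}
Let $m$ be the order of $G$, let $h$ be its height, and put $q=p^h<m$. The regular representation $V=\Oc(G)$ is a module over the commutative algebra $A=V^\vee$, and the duality pairing satisfies $\langle ab,v\rangle=\langle a,bv\rangle$. Let $C$ be the algebraic group of units of $A$. It is smooth and commutative, and contains $G$ as a closed subgroup. We denote the $h$-th relative Frobenius morphisms by $F$, and the corresponding twists by an exponent $(q)$. Let $K$ be the kernel of $F\colon C\to C^{(q)}$. It is finite and contains $G$.

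The Cartier dual $K^D$ embeds in an abelian variety $B$ \cite[Th\'eor\`eme 3.1.1]{BBM}. By Zarhin's trick \cite[Remark 16.12]{Milne}, the abelian variety $S=(B\times B^\vee)^4$ has a principal polarisation. Its dual $S^\vee$ contains $K^D$, and the dual of $S^\vee\to S^\vee/K^D$ is an isogeny of abelian varieties $T\to S$ with kernel $K$.

Consider the group $\Tc=(T\times C)/K$, where $K$ is embedded antidiagonally. The projection $\Tc\to T/K=S$ is a $C$-torsor. The projection $\gamma\colon\Tc\to C/K=C^{(q)}$ is a $T$-torsor, hence is smooth. Let
\[
W=\{(\tau,v)\in\Tc\times\Pp(V)\mid\langle\gamma(\tau),F(v)\rangle=0\}.
\]
The equation $\langle a,F(v)\rangle=0$ defines in $A^{(q)}\times\Pp(V)$ a vector bundle over $\Pp(V)$, namely the kernel of the surjection $A^{(q)}\otimes\Oc\to\Oc(q)$. The scheme $W$ is its inverse image under a smooth morphism, since $C^{(q)}$ is open in $A^{(q)}$. Thus $W$ is smooth.

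Let $C$ act on $\Tc\times\Pp(V)$ by $c\cdot(\tau,v)=(\tau c^{-1},cv)$. The quotient is the projective bundle $P\to S$ of a vector bundle of rank $m$. The equation of $W$ is $C$-invariant, so it descends to a section of $\Oc_P(q)$, which is nonzero on each fibre. Let $X$ be its zero-scheme. Then $X$ is smooth, because $W\to X$ is a $C$-torsor. As $0<q<m$, all direct images of $\Oc_P(-q)$ on $S$ vanish. So the projection $g\colon X\to S$ satisfies $Rg_*\Oc_X=\Oc_S$.

Finally let $G$ act on $\Tc\times\Pp(V)$ through the second factor. This action commutes with that of $C$, and preserves $W$ since $G\subset K$. It induces an action on $X$ over $S$. Each closed fibre of $g$ is equivariantly isomorphic to a hypersurface $\langle a,F(v)\rangle=0$ of $\Pp(V)$, where $a$ is a unit of $A^{(q)}$. A fixed point of $\Pp(V)$ is spanned by a character $v$ of $G$, that is, by an algebra morphism $A\to k$. Then $F(v)$ is an algebra morphism $A^{(q)}\to k$, and does not vanish on the unit $a$. Hence $X^G=\varnothing$.
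\end{proof}

The variety just constructed has arithmetic genus zero. We will correct this by a smooth base change over $S$.

\subsection*{Moret-Bailly families}
The abelian schemes appearing in the next proof were introduced in \cite{MB} over $\Pp^1$, and studied in \cite{RS} over $\Pp^N$. Over $\Pp^1$, quotients of this kind were considered in \cite{Schroer}.

\begin{lemma}
\label{lemm:MB}
For infinitely many $N$ there is a smooth projective morphism $f\colon Y\to\Pp^N$ with connected fibres, such that the first Chern class of $[Rf_*\Oc_Y]\in K_0(\Pp^N)$ has degree prime to $p$.
\end{lemma}
\begin{proof}
Let $E$ be a supersingular elliptic curve, so that $\alpha_p\subset E$. If $p$ is odd, put $\ell=2$ and $\theta=-1$. If $p=2$, put $\ell=3$ and let $\theta$ be an automorphism of $E$ of order three. In both cases $1-\theta$ has degree prime to $p$, so $\theta$ acts on $H^1(E,\Oc_E)$ by a primitive $\ell$-th root of unity $\zeta\in k$.

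For a line bundle $L$ on $\Pp^N$, let $\alpha(L)$ be the kernel of the Frobenius morphism $L\to L^{\otimes p}$. Its Cartier dual is $\alpha(L^\vee)$. The inclusion $\Oc(-1)\subset\Oc^{N+1}$ embeds $\alpha(\Oc(-1))$ in $\alpha_p^{N+1}\times\Pp^N$, hence in $E^{N+1}\times\Pp^N$. The quotient is a projective abelian scheme $a\colon\Ac\to\Pp^N$. Since $\theta$ acts on $\alpha_p$ by a scalar, it acts on $\Ac$.

Let $\Hc=R^1a_*\Oc_\Ac=\Lie\Ac^\vee$. The dual isogeny $\Ac^\vee\to(E^\vee)^{N+1}\times\Pp^N$ has kernel $\alpha(\Oc(1))$. The kernel and cokernel of the differential of an isogeny of smooth commutative group schemes are the cohomology modules of the Lie complex of its kernel \cite[\S2]{Ill}. We may therefore compute them using the Frobenius morphism of $\Oc(1)$, whose differential vanishes. This gives an exact sequence
\[
0\to\Oc(1)\to\Hc\to\Oc^{N+1}\to\Oc(p)\to 0.
\]
So $\Hc'=\Hc/\Oc(1)$ is locally free of rank $N$ and degree $-p$, and $\theta$ acts on it by $\zeta$. On $\Oc(1)$ it acts by $\zeta^{-j}$ for some $j\in\Zz/\ell$. This scalar is determined by the action of $\theta$ on $\alpha_p$, so $j$ does not depend on $N$.

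As $\ell$ is invertible in $k$, the fixed locus of $\theta$ in a smooth $\Pp^N$-scheme is smooth over $\Pp^N$. Blow up the fixed locus in $\Ac$. Then $\theta$ acts by a scalar on the normal bundle of each component of the new fixed locus. This is clear if $\ell=2$. If $\ell=3$, the normal weights along a component arising from the eigenspace of weight $b\neq 0$ are $b$ and possibly $-b-b=b$. Now blow up the new fixed locus, and let $\widetilde\Ac$ be the result. The fixed locus in $\widetilde\Ac$ is a divisor, so $Y=\widetilde\Ac/\langle\theta\rangle$ is smooth over $\Pp^N$. It is projective with connected fibres.

Blowing up smooth centres does not change the direct images of the structure sheaf, hence $R^if_*\Oc_Y=(\Lambda^i\Hc)^\theta$. In $K_0(\Pp^N)$ we obtain, with congruences taken modulo $\ell$,
\[
[Rf_*\Oc_Y]=\sum_{i\equiv 0}(-1)^i[\Lambda^i\Hc']-[\Oc(1)]\sum_{i\equiv j}(-1)^i[\Lambda^i\Hc'].
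\]
The degree of each $\Lambda^i\Hc'$ is divisible by $p$. So the degree of the first Chern class of $[Rf_*\Oc_Y]$ is congruent modulo $p$ to
\[
-\sum_{i\equiv j}(-1)^i\binom Ni.
\]
Take for $N$ a power of $p$. Then only $i=0$ and $i=N$ can contribute, and it suffices that exactly one of $0,N$ be congruent to $j$ modulo $\ell$. This holds for every such $N$ if $\ell=2$ or $j=0$. Otherwise it holds for every second power of $p=2$.
\end{proof}

\begin{proposition}
\label{prop:base}
Let $S$ be a principally polarised abelian variety. There is a smooth projective morphism $S'\to S$ with connected fibres such that $\chi(S',\Oc_{S'})$ is prime to $p$.
\end{proposition}
\begin{proof}
Let $\Lc$ be an invertible module defining the polarisation, and $b\geq 3$ an integer prime to $p$. Choose $f\colon Y\to\Pp^N$ as in \rref{lemm:MB}, with $N$ so large that there is a morphism $u\colon S\to\Pp^N$ satisfying $u^*\Oc(1)\simeq\Lc^{\otimes b}$. Then $\chi(S,u^*\Oc(1))=b^{\dim S}$ is prime to $p$.

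We have $K_0(\Pp^N)/p=\Fp[t]/(t^{N+1})$, where $t=[\Oc(1)]-1$. The coefficient of $t$ in $\rho=[Rf_*\Oc_Y]$ is the degree of its first Chern class, hence is nonzero. So $\rho$ generates this $\Fp$-algebra, and $[\Oc(1)]$ is a polynomial in $\rho$. Therefore $\chi(S,u^*\rho^r)$ is prime to $p$ for some $r\geq 0$. Let $S'$ be the pullback to $S$ of the $r$-th fibre power of $Y$ over $\Pp^N$. By the K\"unneth formula $\chi(S',\Oc_{S'})=\chi(S,u^*\rho^r)$.
\end{proof}

\section{Groups detected by the arithmetic genus}
\label{sect:main}

\begin{theorem}
\label{th:large}
Every $p$-group $G$ with $\dim\Lie G\geq 2$ admits an integral evasive variety. If $G^0$ is commutative, this variety may be chosen smooth.
\end{theorem}
\begin{proof}
By \rref{lemm:induce} we may assume that $G=G^0$. The first statement is then \rref{prop:Frobenius}. Assume that $G$ is commutative. Take $X\to S$ as in \rref{prop:fibration} and $S'\to S$ as in \rref{prop:base}, and let $G$ act on $X'=X\times_SS'$ through the first factor. The variety $X'$ is smooth and projective over $X$, hence over $k$, and it has no fixed point. By flat base change the derived direct image of $\Oc_{X'}$ on $S'$ is $\Oc_{S'}$. Thus $X'$ is connected, and $\chi(X',\Oc_{X'})=\chi(S',\Oc_{S'})$ is prime to $p$.
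\end{proof}

\begin{theorem}
\label{th:main}
Let $G$ be a $p$-group such that $G^0$ is commutative. The following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The group $G$ admits no integral evasive variety.
\item For every projective variety $X$ with a $G$-action such that $X^G=\varnothing$, and every $G$-equivariant coherent $\Oc_X$-module $\Fc$, the integer $\chi(X,\Fc)$ is divisible by $p$.
\item For some $n\geq 0$, we have $G\simeq\mu_{p^n}$ or $G^0\simeq\alpha_{p^n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \rref{prop:alpha} and \rref{prop:mu}, condition (iii) implies (ii). Taking $\Fc=\Oc_X$ shows that (ii) implies (i).

Assume (i). If $G^0$ is trivial, then (iii) holds with $n=0$. Otherwise $\dim\Lie G=1$ by \rref{th:large}. The commutative group $G^0$ is the product of a diagonalisable group and a unipotent group, and one of the two factors must be trivial.

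Suppose that $G^0$ is diagonalisable, so that $G^0\simeq\mu_{p^n}$ with $n\geq 1$. The automorphism group of $\mu_{p^n}/\mu_{p^{n-1}}\simeq\mu_p$ has order $p-1$, so the $p$-group $G(k)$ acts trivially on this quotient. If $G(k)$ were nontrivial, then $\mu_p\times\Zz/p$ would be a quotient of $G$, and $\Pp^{p-1}$ would be evasive by \rref{ex:mu}. Hence $G\simeq\mu_{p^n}$.

Suppose that $G^0$ is unipotent, of order $p^n$. By \rref{lemm:induce} it admits no integral evasive variety, and so neither do its quotients. It follows from \rref{prop:lift} and \rref{lemm:BT} that $G^0\simeq\alpha_{p^n}$.
\end{proof}

\begin{remark}
\label{rem:open}
Let $G$ be a $p$-group with noncommutative identity component, admitting no integral evasive variety. Then $\dim\Lie G=1$ by \rref{th:large}, so $G^0$ is unipotent \cite[Proposition 2.9]{Fak}. By \rref{lemm:induce} and \rref{th:main}, the abelianisation of $G^0$ is of the form $\alpha_{p^r}$. Noncommutative groups satisfying these three conditions exist, for instance $\Spec k[t]/(t^{p^3})$ with the law $(s,t)\mapsto s+t+s^pt^{p^2}$. We have not determined which of them admit an evasive variety.

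If only smooth varieties are considered in condition (i) of \rref{th:main}, the proof goes through except for its last paragraph. Among groups with commutative identity component, the smooth problem is thus left open exactly when $G^0$ is unipotent with one-dimensional Lie algebra and nonzero Verschiebung.
\end{remark}

\end{document}
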